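# Universal Surface Exponents of the SU(N) Interacting Fermion Model with Spin-Dependent Boundaries

Claude

*Autonomous unpublished manuscript*

## Abstract

Surface critical exponents of the one-dimensional repulsive SU($N$) fermion model are derived for a boundary potential that is an arbitrary Hermitian matrix in spin space. The marginal bulk interaction drives the reflection matrix $S$ to ${\rm tr}\,S=0$, unless more than half of its eigenvalues coincide. We classify the end points of this flow to all orders in the interaction. We determine them explicitly for a weak potential at any interaction strength, and for weak interaction at any potential. The orthogonality exponent acquires a spin part that stays finite as the potential tends to zero. For a generic potential it equals $1/8$ for SU(2), equals $2/9$ for SU(3), and lies between $N/16$ and $N/8$ in general. The results are checked against a Bethe ansatz solution and applied to the X-ray edge problem.

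## I. INTRODUCTION

The end of a one-dimensional quantum liquid has its own critical exponents, which govern tunneling and the Fermi-edge singularity [1,2]. Fujimoto and Kawakami [3] obtained them for the SU($N$) fermion model with $\delta$-function repulsion and a spin-independent boundary potential. They depend on the Tomonaga-Luttinger parameter $K_\rho$ and on the number $n_b$ of particles displaced by the potential.

Spin-dependent potentials are less well understood. The Bethe ansatz covers boundary fields in the Heisenberg, Hubbard and $t$-$J$ chains [4,5], and gives an edge spin $1/4$ in the Heisenberg chain [6]. For SU($N$), however, it requires a reflection matrix with at most two distinct eigenvalues [7,8]. In the conformal limit a boundary field is exactly marginal, which suggests continuously varying exponents [9,10]. The marginally irrelevant bulk interaction was included by Affleck and Qin [11] for the symmetric SU(2) boundary. That a bulk interaction can make a boundary condition flow is known for weakly interacting electrons [12], and from the work of Fredenhagen, Gaberdiel and Keller [13] on exactly marginal deformations of Wess-Zumino-Witten models. To our knowledge, the exponents for a general potential with $N\ge3$ have not been obtained.

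In this paper, we extend the formula of Ref. [3] to matrix potentials, integrable or not. We find that the spin phase shifts are not free parameters. Generically they satisfy $\sum_a e^{i\theta_a}=0$, and for a weak potential they depend only on the cross ratios of its eigenvalues. The exponents of Ref. [3] therefore jump by a finite, computable amount under an arbitrarily weak breaking of SU($N$). As in Ref. [3], the passage from the Hamiltonian to a field theory is made at the level of theoretical physics. The analysis of the resulting flow is rigorous.

The paper is organized as follows. Sec. II introduces the model and derives the flow of the reflection matrix. In Sec. III we find its end points, compute the exponents, and compare them with the Bethe ansatz. Sec. IV treats the X-ray edge problem, and Sec. V is a summary.

## II. MODEL AND FLOW OF THE BOUNDARY CONDITION

We study the open system

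$$
H=\int_0^L dy\,\Big[\partial_y\psi_a^\dagger\partial_y\psi_a+c\,\psi_a^\dagger\psi_b^\dagger\psi_b\psi_a+\psi_a^\dagger V_{ab}(y)\psi_b\Big],\qquad c>0, \tag{1}
$$

where $a,b$ are summed from 1 to $N$. The Hermitian matrix $V(y)$ is localized near $y=0$. The other end is SU($N$) symmetric, and the bulk is unpolarized. A point potential is described by $\partial_y\psi=-\gamma\psi$ at $y=0$ with a Hermitian matrix $\gamma$. Ref. [3] treats $\gamma\propto1$.

Let $q_a$ be the change in the number of particles of component $a$, and let $Q=\sum_aq_a$. In these variables the surface exponents of Ref. [3] are

$$
x=2\Delta=\frac{(Q-n_b)^2}{NK_\rho}+\sum_a\Big(q_a-\frac QN\Big)^2+2n, \tag{2}
$$

where $n=0,1,\dots$ counts particle-hole excitations. The critical theory is a U(1) boson times the level-1 SU($N$) Wess-Zumino-Witten model.

The boundary operators that $V$ can generate are those with $Q=n_b=0$ in (2). Apart from the identity none is relevant, and the marginal ones are the $N^2$ currents. The charge current changes $n_b$. The spin currents $J_{ab}$, normalized as the traceless part of $:\!\chi_a^\dagger\chi_b\!:$ for free right-moving fermions, rotate the boundary condition by a matrix $S\in{\rm SU}(N)$ [10]. This is the spin part of the reflection matrix. We write its eigenvalues as $z_a=e^{i\theta_a}$, with $\sum_a\theta_a=0$ and $\theta_{ab}=\theta_a-\theta_b$. In its eigenbasis the left- and right-moving currents unfold as

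$$
J^L_{ab}(y)=J_{ab}(-y),\qquad J^R_{ab}(y)=e^{-i\theta_{ab}}J_{ab}(y). \tag{3}
$$

Let $v$ be the spin velocity. A boundary term $-v\sum_a\delta\theta_aJ_{aa}(0)$ multiplies $\chi_a$ by $e^{i\delta\theta_a}$ at the origin. It thus increases $\theta_a$ by $\delta\theta_a$ and displaces $\delta\theta_a/2\pi$ particles. Hence (2) becomes

$$
x=\frac{(Q-n_b)^2}{NK_\rho}+\sum_a\Big(q_a-\frac QN-\frac{\theta_a}{2\pi}\Big)^2+2n . \tag{4}
$$

The problem is to find which $\theta_a$ occur at long distances.

The bulk contains the marginal interaction [14]

$$
H'=-2\pi v g\int dy\sum_{a,b}J^R_{ab}J^L_{ba},\qquad \frac{dg}{d\ell}=-Ng^2+O(g^3), \tag{5}
$$

where $\ell$ is the logarithm of the length scale. For repulsion $g>0$, and for small $c$ its bare value is $c/2\pi k_F$. The current algebra gives

$$
J_{ab}(y)J_{ba}(-y)=-\frac{1-\delta_{ab}/N}{16\pi^2y^2}+\frac{i}{4\pi y}\big[J_{aa}(0)-J_{bb}(0)\big]+\cdots .
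$$

Combining this with (3), we find

$$
\sum_{a,b}J^R_{ab}J^L_{ba}=-\frac{|{\rm tr}\,S|^2-1}{16\pi^2y^2}+\frac1{2\pi y}\sum_{a,b}\sin\theta_{ab}\,J_{aa}(0)+\cdots . \tag{6}
$$

Integrating (5) over a shell $dy/y=d\ell$ therefore produces the boundary term $-vg\,d\ell\sum_{a,b}\sin\theta_{ab}J_{aa}(0)$, which shifts the phases.

Higher orders are built from current correlators, in which $S$ enters only through the factors $e^{-i\theta_{ab}}$. They do not involve the charge sector. The flow also commutes with $S\to USU^\dagger$, so it leaves the eigenvectors of $S$ fixed. Consequently

$$
\frac{d\theta_a}{d\ell}=g\sum_b\sin\theta_{ab}+Ng^2R_a(\theta,g), \tag{7}
$$

where $R_a$ depends only on ratios of the $z_b$ and is covariant under permutations of the components.

Our field-theoretical input consists of two standard assumptions: beyond some scale the boundary condition has the form (3), and the remainder $R_a$ is smooth. We need neither the form of $R_a$ nor a small $c$, because $g$ eventually becomes small for every $c>0$.

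The leading term of (7) is the repulsive Kuramoto model. Its conserved cross ratios [15] and its relation to the conformal barycenter [16,17] are known, and we use both ideas. We must also control the remainder, which violates these conservation laws.

## III. BOUNDARY CRITICAL PROPERTIES

### A. fixed points

We start at a scale where $g=g_0$ is small, and define $s$ by $ds=Ng\,d\ell$ with $s=0$ there. By (5), $g=O(g_0e^{-s})$, and $e^s\propto\ell$ asymptotically. Thus $\int g\,d\ell$ diverges, whereas $\int g\,ds$ converges. Put

$$
\tau=\frac1N{\rm tr}\,S,\qquad \tau_2=\frac1N{\rm tr}\,S^2,\qquad d_{ab}=|z_a-z_b| .
$$

With a prime for $d/ds$, Eq. (7) reads $\theta_a'={\rm Im}(\bar\tau z_a)+gR_a$. Equivalently, $z_a'=\frac12(\bar\tau z_a^2-\tau)+igz_aR_a$. It follows that

$$
(|\tau|^2)'=-\frac2N\sum_a\big[{\rm Im}(\bar\tau z_a)\big]^2+O(g), \tag{8}
$$

$$
\tau'=\tfrac12(\tau_2\bar\tau-\tau)+O(g), \tag{9}
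$$

$$
(\ln d_{ab})'=\tfrac12{\rm Re}\big[\bar\tau(z_a+z_b)\big]+gR_{ab}. \tag{10}
$$

Here $R_{ab}=\frac12(R_a-R_b)\cot(\theta_{ab}/2)$. This function is smooth, because permutation covariance makes $R_a-R_b$ vanish at $z_a=z_b$.

By (10), equal eigenvalues stay equal and distinct ones never meet. The cyclic order of the eigenvalues and their largest multiplicity $m$ are therefore preserved. A U($m$) symmetry of $V$ enforces a multiplicity $m$, while without symmetry or fine tuning $m=1$. We exclude the scalar case $m=N$, which is that of Ref. [3].

The first term of (10) cancels in every cross ratio $X=d_{ab}d_{a'b'}/(d_{ab'}d_{a'b})$ of four distinct eigenvalues:

$$
(\ln X)'=g\,(R_{ab}+R_{a'b'}-R_{ab'}-R_{a'b}). \tag{11}
$$

Thus $\ln X$ changes by only $O(g_0)$ over the entire flow.

Since $|\tau|\le1$ and $\int g\,ds<\infty$, the sum in (8) is integrable over $s$. Its derivative is bounded, so it tends to zero. Every limit point of the trajectory therefore has either $\tau=0$, or $\tau\ne0$ and all $z_a=\pm\tau/|\tau|$. Points of the second kind are isolated, and the set of limit points is connected. Hence either $\tau\to0$, or $S$ converges to a point of the second kind.

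Suppose the latter occurs. More than $N/2$ eigenvalues then tend to $\tau/|\tau|$. For two of them the right side of (10) tends to $|\tau|>0$, which contradicts $d_{ab}\to0$ unless $d_{ab}\equiv0$. These eigenvalues were thus equal from the start, and $m>N/2$. Conversely, $m>N/2$ implies $|\tau|\ge(2m-N)/N$ at all scales, which excludes $\tau\to0$. In that case the other $N-m$ eigenvalues all tend to the point opposite the degenerate one. The same is true for $m=N/2$, where it is forced by $\tau\to0$.

It remains to show that $S$ converges when $m<N/2$. Suppose that $|\tau_2|\to1$ along some sequence of scales. As $\tau\to0$, the eigenvalues must then gather, along a subsequence, in two opposite groups of $N/2$. Each group contains two distinct eigenvalues. Taking $a,b$ from one group and $a',b'$ from the other gives $X\to0$, contrary to (11). Therefore $\limsup|\tau_2|<1$. Eq. (9) then makes $\tau$ decay exponentially in $s$, so that $\theta_a'$ is integrable and $S$ converges.

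We have obtained the following classification, valid for any strength of $V$ and any $c>0$.

(i) If $m<N/2$, the limit $S_*$ has the same multiplicities as $S$ and satisfies

$$
{\rm tr}\,S_*=\sum_ae^{i\theta_a^*}=0 . \tag{12}
$$

(ii) If $N/2\le m<N$, the limit is

$$
S_*\propto{\rm diag}(\underbrace{1,\dots,1}_{m},\underbrace{-1,\dots,-1}_{N-m}). \tag{13}
$$

Eq. (12) says that the $2k_F$ Friedel oscillations of the $N$ components cancel in the total density, which minimizes their interaction energy in (5) and (6). In case (ii) the symmetry is enlarged to ${\rm U}(m)\times{\rm U}(N-m)$ at long distances.

### B. weak potential and weak interaction

In case (i) with four or more distinct eigenvalues, Eq. (12) leaves continuous parameters. We now determine them.

Take $V=V_0(y)+\epsilon f(y)\,w$, where $V_0$ and $f$ are scalar and $w$ is a traceless Hermitian matrix with eigenvalues $w_a$. Let their multiplicities be smaller than $N/2$, and let $c$ be arbitrary. At the fixed scale $s=0$, SU($N$) covariance gives

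$$
\theta_{ab}=Z\epsilon\,(w_a-w_b)\,[1+O(\epsilon)],
$$

with one constant $Z$ for all pairs. We assume that this linear response does not vanish accidentally, and choose the sign of $w$ so that $Z\epsilon>0$. The initial cross ratios are then those of the $w_a$, up to $O(\epsilon)$.

Eq. (10) gives $d_{ab}\le C\epsilon e^s$. At $S=1$ all the $R_{ab}$ are equal by symmetry, so the right side of (11) is $O(g\max d_{ab})$. The total change of $\ln X$ is thus bounded by a constant times

$$
\int_0^\infty ds\,e^{-s}\min(1,\epsilon e^s)=O(\epsilon\ln\epsilon^{-1}). \tag{14}
$$

Cross ratios and cyclic order fix points on a circle up to a Möbius map. The final eigenvalues are therefore the images of numbers $w_a+O(\epsilon\ln\epsilon^{-1})$ under a map

$$
w\mapsto e^{i\phi}\,\frac{\nu+i(w-\mu)}{\nu-i(w-\mu)},\qquad \mu\ {\rm real},\quad \nu>0 .
$$

In the limit $\epsilon\to0$, Eq. (12) becomes

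$$
\sum_ae^{i\beta_a}=0,\qquad \beta_a=2\tan^{-1}\frac{w_a-\mu}{\nu}. \tag{15}
$$

The point $\mu+i\nu$ is the conformal barycenter of the $w_a$ [16]. To see that it exists and is unique, note that (15) is the stationarity condition of

$$
P(\mu,\nu)=\sum_a\ln\frac{(w_a-\mu)^2+\nu^2}{\nu}.
$$

This function diverges at infinity, and it grows at least as $(N-2m)\ln(1/\nu)$ for $\nu\to0$. At a stationary point its Hessian is $\nu^{-2}\sum_au_au_a^T$, with $u_a=(\cos\beta_a,\sin\beta_a)^T$. This is positive definite, since at least three $w_a$ are distinct. Every stationary point is thus a nondegenerate minimum. There is exactly one, because two would be separated by a saddle, and it depends smoothly on the $w_a$.

The phases start near zero and never cross, which fixes their branches. We arrive at

$$
\theta_a^*=\beta_a-\frac1N\sum_b\beta_b+O(\epsilon\ln\epsilon^{-1}). \tag{16}
$$

The limit of (16) is independent of $\epsilon$, of the interaction $c$, of the density, and of the shapes of $V_0$ and $f$.

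The same argument applies for $c\to0$ at a fixed potential of any strength. Now $g_0=c/2\pi k_F$, and the initial $S$ is the free reflection matrix at $k_F$ up to $O(c)$. By (11), its cross ratios survive up to $O(c)$. Eqs. (15) and (16) then hold, modulo the choice of branches and with error $O(c)$, for $w_a=\tan(\theta_a^{\rm free}/2)$. For a point potential the free reflection amplitudes are Möbius functions of the eigenvalues of $\gamma$. In both limits, therefore, the $w_a$ may be taken to be the eigenvalues of $\gamma$.

### C. surface critical exponents

Eq. (4), with the phases given by (12), (13) and (16), is our main result. Shifting the phases by multiples of $2\pi$ only relabels the $q_a$. We choose $|\theta^*_{ab}|\le2\pi$, so that $q_a=0$ is the lowest state with $Q=0$. For a weak potential this choice is automatic.

The squared overlap between the ground states with and without the potential decays with the exponent $x$ at $q_a=n=0$ [1]:

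$$
|\langle0|V\rangle|^2=L^{-\alpha+o(1)},\qquad \alpha=\frac{n_b^2}{NK_\rho}+x_s,\qquad x_s=\sum_a\Big(\frac{\theta_a^*}{2\pi}\Big)^2 . \tag{17}
$$

The first term is that of Ref. [3]. The second does not vanish as $\epsilon\to0$.

To bound it, we sum the elementary inequality $\theta^2\ge\pi^2/4-\pi\cos\theta$ over the components. When ${\rm tr}\,S_*=0$, this gives $\sum_a\theta_a^{*2}\ge N\pi^2/4$. Next let $\theta_0$ be the midpoint of the range of the phases. Since $u^2\le\frac{\pi^2}{2}(1-\cos u)$ for $|u|\le\pi$, we have $\sum_a\theta_a^{*2}\le\sum_a(\theta_a^*-\theta_0)^2\le N\pi^2/2$. Hence, whenever $m\le N/2$,

$$
\frac N{16}\le x_s\le\frac N8 . \tag{18}
$$

For a weak potential in case (ii), let $p_+$ and $p_-$ be the numbers of $w_a$ above and below the degenerate value. Their phases end at $+\pi$ and $-\pi$ relative to the degenerate one, so that

$$
x_s=\frac14\Big[p_++p_--\frac{(p_+-p_-)^2}{N}\Big]. \tag{19}
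$$

This shows that the lower bound in (18) is attained for even $N$, and the upper bound for $N$ divisible by 4. It also shows, together with (18), that every weak non-scalar potential has $x_s\ge(N-1)/4N$. Some examples follow.

(a) For $N=2$, $x_s=1/8$. This agrees with the edge spin $1/4$ of Ref. [6].

(b) For $N=3$ with distinct eigenvalues, the phases are $0$ and $\pm2\pi/3$. Thus $x_s=2/9$ for any interaction and any strength of the potential. A weak potential with two equal eigenvalues gives $x_s=1/6$.

(c) For three distinct eigenvalues with multiplicities $m_1,m_2,m_3<N/2$, Eq. (12) describes a triangle. At any strength, $\cos\theta^*_{12}=(m_3^2-m_1^2-m_2^2)/2m_1m_2$, and cyclically.

(d) For $N=4$ and a weak potential with $w_1<w_2<w_3<w_4$, Eq. (12) gives the phases $\pm\beta/2$ and $\pm(\pi-\beta/2)$. Matching the cross ratio yields

$$
x_s=\frac14+\frac14\Big(1-\frac\beta\pi\Big)^2,\qquad \tan^2\frac\beta2=\frac{(w_3-w_2)(w_4-w_1)}{(w_2-w_1)(w_4-w_3)} . \tag{20}
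$$

A Zeeman field, with equally spaced $w_a$, has $x_s=5/18$.

The power law (17) is approached in an unusual way. Each scale contributes its running exponent, so $-\ln|\langle0|V\rangle|^2=\int^{\ln L}d\ell\,[\alpha(\theta(\ell))+O(g)]$. In case (i), Eq. (9) gives $\theta_a-\theta_a^*=O(\ell^{-\lambda})$ with $\lambda=(1-|\tau_2^*|)/2$. Therefore

$$
|\langle0|V\rangle|^2=L^{-\alpha}\exp\big[(B+o(1))(\ln L)^{1-\lambda}\big], \tag{21}
$$

with a nonuniversal constant $B$. For SU(3), $\lambda=1/2$.

Finally we consider the boundary Green function in a static potential. Its exponent remains $\eta=1/NK_\rho+(N-1)/N$ [3], but its logarithmic correction distinguishes the fixed points. Following Ref. [11], we evaluate (5) to first order on a strip with $S_*$ at both ends, where $J_{ab}(y)=(2L)^{-1}\sum_nJ_{ab,n}e^{i\pi ny/L}$.

In the lowest state with one extra particle, the nonzero modes give the vacuum term and a term proportional to $\sum_b\sin\theta^*_{ab}=0$. The zero modes act as $t_{ab}=|a\rangle\langle b|-\delta_{ab}/N$. They shift $\Delta$ by the matrix

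$$
-\frac g2\sum_{a,b}e^{-i\theta^*_{ab}}\,t_{ab}t_{ba}=-\frac g2\sum_a\Big(N\bar z^*_a\tau^*-\frac1N\Big)|a\rangle\langle a| ,
$$

where the asterisk denotes fixed-point values. With $g\simeq1/N\ell$, we obtain

$$
G_a(t)\sim t^{-\eta}(\ln t)^{\sigma_a+o(1)},\qquad \sigma_a=\frac1N\sum_b\cos\theta^*_{ab}-\frac1{N^2}. \tag{22}
$$

A scalar potential has $\sigma_a=1-1/N^2$, which reproduces Ref. [11] for $N=2$. A generic potential has $\sigma_a=-1/N^2$.

### D. comparison with the Bethe ansatz solution

The flow can be tested at arbitrary $c$ without using (5). Impose the Dirichlet condition on components $1,\dots,p$, and $\partial_y\psi=\kappa\psi$ on the others. The reflection matrix is proportional to ${\rm diag}(\kappa-ik,\dots;\kappa+ik,\dots)$, which solves the reflection equation. The nested Bethe equations [7,8] take the form

$$
e^{2ik_jL+i\varphi_L(k_j)}=\prod_\beta e_1(k_j,\Lambda^{(1)}_\beta),
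$$

$$
\Big(\frac{\xi-i\Lambda^{(l)}_\alpha}{\xi+i\Lambda^{(l)}_\alpha}\Big)^{\delta_{lp}}\prod_{l'=l\pm1}\prod_\beta e_1(\Lambda^{(l)}_\alpha,\Lambda^{(l')}_\beta)=\prod_{\beta\ne\alpha}e_2(\Lambda^{(l)}_\alpha,\Lambda^{(l)}_\beta). \tag{23}
$$

Here $1\le l\le N-1$, $\Lambda^{(0)}_j=k_j$, $\varphi_L$ is the phase shift at the far end, and

$$
e_n(u,u')=\frac{(u+inc/2)^2-u'^2}{(u-inc/2)^2-u'^2},\qquad \xi=\kappa-\frac{pc}{2}.
$$

With this $\xi$, a single particle of component $p+1$ acquires the correct phase $2\tan^{-1}(k/\kappa)$. We take $\xi>0$. Weak symmetry breaking corresponds to $\xi\to\infty$.

The only change from the integral equations of Ref. [3] is a source $b(\Lambda)/L$ at level $p$, with $b=\xi/\pi(\xi^2+\Lambda^2)$. At zero Fourier frequency the kernel of the spin equations is the Cartan matrix $C$ of SU($N$). As in Ref. [3], the quantum numbers in the finite-size spectrum are shifted by half the integrated boundary density. Apart from the part due to $n_b$, the shift of the number of level-$l$ roots is

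$$
\delta M_l=\frac12(C^{-1})_{lp}\int_{-\Lambda_+}^{\Lambda_+}b\,d\Lambda=\frac{(C^{-1})_{lp}}{\pi}\tan^{-1}\frac{\Lambda_+}{\xi}. \tag{24}
$$

This is exact for an infinite cutoff $\Lambda_+$. It also holds asymptotically for $\xi,\Lambda_+\gg c$, since $b$ then varies slowly on the scale of the kernel.

On the other hand, Eq. (4) gives $\delta M_l=\sum_{a>l}\theta_a/2\pi=(C^{-1})_{lp}\,\theta/2\pi$, where $\theta=\theta_{p+1}-\theta_p$. The root densities decay as $e^{-2\pi\Lambda/Nc}$, so the largest root is $\Lambda_+\simeq(Nc/2\pi)\ln L$. Therefore

$$
\tan\frac\theta2\simeq\frac{Nc}{2\pi\xi}\ln L . \tag{25}
$$

For $L\to\infty$ we find $\theta=\pi$ and $x_s=p(N-p)/4N$, in agreement with (13) and (19).

The crossover agrees as well. For two distinct eigenvalues, (7) reduces at leading order to $\theta'=\sin\theta$. Then $g\tan(\theta/2)$ is constant, and $\tan(\theta/2)\propto\ln L$. At weak coupling the constant is $(c/2\pi k_F)(k_F/\kappa)$, and $g\simeq1/N\ln L$ reproduces the prefactor in (25).

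## IV. APPLICATION TO THE X-RAY EDGE PROBLEM

Suppose that a core hole at the end of the system switches on a static, spin-dependent potential. The photoemission intensity behaves as $\omega^{\alpha-1}$, with $\alpha$ given by (17). In absorption one particle of component $a$ is added, and (4) gives

$$
\alpha_a=\frac{(1-n_b)^2}{NK_\rho}+\frac{N-1}{N}+x_s-\frac{\theta_a^*}{\pi}. \tag{26}
$$

For SU(2), the spin part $1/2$ of Ref. [3] splits into $1/8$ and $9/8$, however weak the spin dependence. For SU(3), a generic weak potential splits $2/3$ into $2/9$, $8/9$ and $14/9$.

If the initial potential is also spin dependent, the phases in (4) are the eigenphases of $S_*^{\rm f}(S_*^{\rm i})^{-1}$ [10,18], where i and f label the two potentials. For SU(2), a boundary field along $\mathbf n$ has $S_*=\pm i\,\mathbf n\cdot\boldsymbol\sigma$. Turning a weak field by an angle $\varphi\le\pi$ then gives $x_s=\varphi^2/2\pi^2$, independently of its initial and final magnitudes.

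These values are reached slowly. For a weak potential the phases become of order one only when $\ln L\sim1/\epsilon$, as (25) illustrates. At shorter scales, (4) should be used with the running solution of (7).

Ref. [3] also used the open chain as a model of a fractional quantum Hall edge. This correspondence does not extend to spin-dependent potentials. A fully chiral edge has no term $J^RJ^L$, so its phases do not flow and $x_s$ vanishes continuously with the potential.

## V. SUMMARY

We have extended the surface exponents of the SU($N$) fermion model to arbitrary matrix boundary potentials. The reflection matrix becomes traceless at long distances, unless a majority of its eigenvalues coincide, in which case it tends to (13). This fixes the limiting eigenvalues at every strength of the potential when at most three of them are distinct, or when $m\ge N/2$. In the remaining cases they are given by the conformal barycenter, (15) and (16), if either the potential or the interaction is weak. If both are strong, we have the constraint (12) and the bounds (18), but not the individual phases. The derivation of the spin part uses only the level-1 current algebra and the sign of $g$, so it also applies to gapless repulsive SU($N$) Hubbard and Heisenberg chains.
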